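\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Gaussian approximation in total variation for linear models with heteroskedastic and dependent errors: the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear model $y=X\beta+\epsilon$ with $n$ observations and $p$ parameters. The errors are dependent and non-stationary, with an unknown law, $q\geq6$ moments, and physical dependence decaying at a polynomial rate $\alpha\geq1/2$. This paper constructs a randomized estimator that is nearly normal in total variation, conditionally on a data-driven covariance matrix which consistently estimates the covariance of least squares. For balanced designs the approximation error is $\sqrt p\,(p/n)^{\gamma}$ up to logarithms, where $\gamma=\min(\alpha,q/2-1)$. We prove that this rate is minimax optimal. So the critical dimension for reducing the model to a Gaussian linear model with known covariance is $n^{2\gamma/(2\gamma+1)}$. Below it, every Gaussian procedure stays valid, including simultaneous intervals for any number of linear combinations and inference after model selection. No condition on $\beta$ is needed.
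\end{abstract}

\section{Introduction}
If the errors of a linear model are normal with a known covariance matrix, exact inference is available in every dimension. Examples include simultaneous confidence intervals, inference after model selection (Lee et al.\ \cite{Lee}) and control of the false discovery rate (Barber and Cand\`es \cite{BC}). In applications the errors are often dependent, heteroskedastic and non-normal. When the dimension is fixed, a central limit theorem and a robust covariance estimator (Newey and West \cite{NW}) bring us back to the Gaussian case.

Less is known when the dimension grows. Zhang and Politis \cite{ZP}, the starting point of this paper, allowed non-stationary errors with polynomially decaying physical dependence (Wu \cite{Wu}). They proved a Gaussian approximation theorem for a debiased and thresholded ridge estimator, and justified the dependent wild bootstrap of Shao \cite{Shao}. Their result covers a bounded number of linear combinations of a sparse $\beta$ whose entries stay away from the threshold.

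Other Gaussian approximations for dependent data restrict either the class of events or the dimension. Following Chernozhukov et al.\ \cite{CCK}, Zhang and Wu \cite{ZW} and Chang et al.\ \cite{CCW} treated rectangles and closely related sets. Mies and Steland \cite{MS} gave couplings for non-stationary vector series. Under fast decay and many moments, Liu et al.\ \cite{LYZ} reached dimensions of almost $n^{2/5}$ for convex sets and almost $n^{1/2}$ for the Wasserstein distance. The order $n^{1/2}$ is a real barrier for sums, even of independent terms; see Portnoy \cite{Portnoy} and remark \ref{remOLS}.

To transfer \textit{all} Gaussian procedures at once, one needs an approximation in total variation, as in Le Cam's theory of experiments. Such results for regression include Grama and Nussbaum \cite{GN} for non-normal errors, Carter \cite{Carter} for unknown variances, and Schmidt-Hieber \cite{SH} and Dette and Kroll \cite{DK} for dependent normal errors. Lou et al.\ \cite{LBP} constructed efficient reductions between specified families. In these works the error law is known or normal.

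This paper asks how large $p$ can be if the linear model with \textit{unknown, dependent and non-stationary} errors is to be reduced to a Gaussian one. We determine the best possible total variation error up to logarithms. It tends to $0$ when $p$ is below, and does not when $p$ is above,
\begin{equation}
n^{a^*},\qquad a^*=\min\left(\frac{2\alpha}{2\alpha+1},\ \frac{q-2}{q-1}\right).
\label{critical}
\end{equation}
Under the error assumptions of \cite{ZP} we have $a^*>2/3$, and $a^*\to1$ as $\alpha,q\to\infty$. One algorithm attains the rate without knowing $\alpha$ or $q$. The lower bound applies to all estimators, even those that inflate the variance by a constant factor.

Section \ref{prelim} gives the notation and assumptions. Section \ref{main} presents the estimator and the Gaussian approximation theorem, and section \ref{lower} the lower bound. Section \ref{boot} treats confidence regions and tests, and section \ref{concl} concludes. The proofs are in the appendix.

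\section{Preliminaries}
\label{prelim}
We observe $y=X\beta+\epsilon$, where $X$ is a fixed $n\times p$ matrix and $\beta\in\R^p$ is arbitrary. Define $P=X(X^TX)^{-1/2}$ and $\theta=(X^TX)^{1/2}\beta$, so that $y=P\theta+\epsilon$. Let $u_i^T$ be the rows of $P$, and set
\[
G_S=\sum_{i\in S}u_iu_i^T,\qquad h=\max_i|u_i|^2,\qquad \Sigma=\E\epsilon\epsilon^T,\qquad \Omega=P^T\Sigma P.
\]
Then $G_{\{1,...,n\}}=I$, the number $h\geq p/n$ is the maximal leverage, and $\Omega$ is the covariance matrix of the least squares estimator $P^Ty$.

We write $|\cdot|$ for the Euclidean norm or the size of a set, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_q=(\E|Y|^q)^{1/q}$. The symbol $\preceq$ is the positive semi-definite order. Define $[x]_c=\max(-c,\min(c,x))$ and $L=\log n$, with $n\geq3$. The letter $Z$ denotes a standard normal vector independent of everything else.

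As in \cite{ZP}, let $e_i$, $i\in\mathbf Z$, be independent, and let $\epsilon_i=g_i(...,e_{i-1},e_i)$. The functions $g_i$ and the laws of the $e_i$ may change with $i$ and $n$. Let $\epsilon_{i,j}$ be $\epsilon_i$ with $e_{i-j}$ replaced by an independent copy, and put $\delta_j=\max_i\|\epsilon_i-\epsilon_{i,j}\|_q$.

\medskip\noindent\textbf{Assumptions}

1. $X$ has rank $p$.

2. There are constants $q\geq6$, $\alpha\geq1/2$ and $A>0$ such that $\E\epsilon_i=0$ and $\|\epsilon_i\|_q\leq A$ for all $i$, and
\[
\sum_{j\geq r}\delta_j\leq A(r+1)^{-\alpha},\qquad r=0,1,...
\]

Assumption 2 is weaker than assumption 2 in \cite{ZP}, which needs $\alpha>1$, more than six moments, and a lower bound on $\Sigma$. Throughout, $\gamma=\min(\alpha,q/2-1)$.

\begin{example}
\label{ex}
Call a design balanced if $h\leq(p/n)L^{O(1)}$. A design with i.i.d.\ normal entries and $p\leq n/2$ is balanced with probability tending to $1$. Another example is the \textit{one-way layout}. It has $p$ groups of $\lfloor n/p\rfloor$ consecutive observations, the columns of $X$ are the group indicators, and any remaining rows are $0$. Here $h=1/\lfloor n/p\rfloor$.
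\end{example}

A \textit{procedure} is a possibly randomized map from $y$ to a vector $\widehat\theta$ and a positive definite matrix $\widehat V$. Its error is the total variation distance
\begin{equation}
\D=\sup_{\mathcal B\text{ Borel}}\left|\Prob\left((\widehat\theta,\widehat V)\in\mathcal B\right)-\Prob\left((\theta+\widehat V^{1/2}Z,\widehat V)\in\mathcal B\right)\right|.
\label{defD}
\end{equation}
If $\D$ is small, we may treat $\widehat V$ as known and $\widehat\theta$ as an exact draw from $N(\theta,\widehat V)$. Randomization is unavoidable, since the errors may be discrete.

\section{The estimator and the Gaussian approximation theorem}
\label{main}
Define
\[
\kappa=1/L,\quad b=1/(1-\kappa),\quad k=\lceil L^2\rceil,\quad \tau=L^{-5},\quad m=\lfloor L^{-25}/h\rfloor,
\]
and let $\Pi(x)=x\min(1,\tau/|x|)$. We use multipliers $(T,J)$, where
\begin{equation}
T\text{ has density }\frac{b^2}{\sqrt{2\pi}\,t^{5/2}}\exp\left(-\frac{(b-\kappa t)^2}{2t}\right)\text{ on }(0,\infty),\qquad J=b-\kappa T.
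\label{mult}
\end{equation}
Put $u_i=0$ and $y_i=\epsilon_i=0$ for $i\notin\{1,...,n\}$. All random choices below are independent.

\begin{algorithm}[Gaussian reduction]
\label{alg}
\textbf{Input:} $X$ and $y$.

1. (Splitting) For $j=0,...,\lceil n/(2m)\rceil$, define the $j$th \textit{cell} as $\{2m(j-1)+1,...,2mj\}$. Draw Bernoulli$(\kappa)$ variables $\omega_{-1},\omega_0,...$. Cell $j$ is \textit{held out} if $\omega_j=1$ and $\omega_{j-1}=0$. Remove the held-out cells and their neighbors. The maximal runs of remaining cells are the \textit{blocks}, and $N$ is their number.

2. (Pilot) Assign each held-out cell uniformly to one of $k$ sets $H_1,...,H_k$. Calculate
\[
z_l=G_{H_l}^{-1}\sum_{i\in H_l}u_iy_i+\zeta_l,\qquad\zeta_l\sim N(0,I).
\]
Let $z$ be the shortest minimizer of $\max_i|u_i^Tz-\mathrm{median}_l\,u_i^Tz_l|$.

3. (Covariance) In each held-out cell $j$ choose an index uniformly, and let the \textit{window} $S_j$ be the $k$ consecutive indices starting there. On the windows put $y_i^\circ=y_i+\kappa\xi_i$ with $\xi_i\sim N(0,1)$. With $\nu=2m/(\kappa(1-\kappa)k)$, calculate
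\[
s_j=\sum_{i\in S_j}u_i[y_i^\circ-u_i^Tz]_k,\qquad\widehat V=\nu\sum_{j\text{ held out}}s_js_j^T+\kappa^{1/3}I.
\]

4. (Debiasing) For each block $B$, put $r_B=\Pi\left(\sum_{i\in B}u_i(y_i-u_i^Tz)\right)$. List the blocks in a uniformly random order $B_1,...,B_N$. Define $R_t=\{B_t,...,B_N\}$, $\lambda=(1-2\kappa)N$, and
\[
W_t=\frac{|R_t|}{\lambda}\Big(\sum_{B\in R_t}G_B\Big)^{-1},\qquad a_t=W_tr_{B_t}.
\]

5. (Output) Draw $K\sim\text{Poisson}(\lambda)$ and i.i.d.\ copies $(T_t,J_t)$ of \eqref{mult}. Return $\widehat V$ and
\begin{equation}
\widehat\theta=z+\sum_{t=1}^KJ_ta_t+\Big(\widehat V-\sum_{t=1}^KT_ta_ta_t^T\Big)^{1/2}Z.
\label{est}
\end{equation}
If $m<k$ or step 2 is undefined, return $(0,I)$. If only \eqref{est} is undefined, return $(0,\widehat V)$.
\end{algorithm}

\begin{theorem}
\label{thm1}
Suppose assumptions 1 and 2. There is a constant $C$, depending only on $\alpha,q,A$, such that for all $n,p,X$ and $\beta$, algorithm \ref{alg} satisfies
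\begin{equation}
\D+\Prob\left(\|\widehat V-\Omega\|>2L^{-1/3}\right)\leq\Delta_n,\qquad\text{where }\Delta_n=CL^C\sqrt{nh}\;h^{\gamma}.
\label{bound}
\end{equation}
For balanced designs, $\Delta_n\leq\sqrt p\,(p/n)^\gamma L^{O(1)}$.
\end{theorem}

\begin{remark}
The following formal calculation motivates \eqref{est}. The multipliers satisfy $\E\exp(sJ-s^2T/2)=1+s$ for $s>-\kappa$. Since the right side is linear in $s$, the law of $a_t$ matters only through its mean. The matrices $W_t$ make this mean $(\theta-z)/\lambda$. So
\[
\E e^{v^T\widehat\theta}\approx e^{v^Tz+v^T\widehat Vv/2}\,\E\left(1+v^T(\theta-z)/\lambda\right)^K=e^{v^T\theta+v^T\widehat Vv/2}.
\]
No central limit theorem is involved.

Dependence causes a further difficulty. Held-out data carry information about the blocks, and conditioning on $\widehat V$ could reveal it. For this reason step 3 uses only $nhL^{O(1)}$ observations, each slightly perturbed, in place of a full-sample covariance estimator.

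Several ingredients are borrowed. The identity for $(T,J)$ restates the classical bias formula for the drift of a Brownian motion stopped at a level (Siegmund \cite{Sieg}). The Poisson product is the estimator used by Beskos et al.\ \cite{Beskos}. Completing a quadratic variation is standard in martingale limit theory (Bolthausen \cite{Bolt}). The pilot is a median of means \cite{NY}, and adding noise to gain stability is familiar from differential privacy \cite{DR}.
\end{remark}

\begin{remark}
\label{remOLS}
Least squares does not satisfy theorem \ref{thm1}. Take the one-way layout with i.i.d.\ centered exponential errors, and put $x=P^Ty-\theta$. The statistic $\sum_g(x_g^3-3x_g)$ has mean $2p\sqrt h$ and variance $O(p)$. Under $N(0,I)$ it has mean $0$ and variance $6p$. So the two laws are asymptotically singular when $p/\sqrt n\to\infty$. For the same errors, theorem \ref{thm1} gives $\D\to0$ whenever $p\leq n^a$ for some $a<1$.
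\end{remark}

\section{Optimality}
\label{lower}
Adding a very large normal noise makes $\D$ small, so a lower bound must limit the size of $\widehat V$. We only require that it is bounded with probability $3/4$. Algorithm \ref{alg} meets this requirement whenever $\Delta_n\leq1/4$.

\begin{theorem}
\label{thm2}
Let $A\geq4\|N(0,1)\|_q$ and $C_V\geq1$. There are constants $c>0$ and $n_0$, depending only on $\alpha,q,C_V$, with the following property. Let $n\geq n_0$ and $p\leq n$, and let $X$ be the one-way layout. Suppose a procedure has $\Prob(\|\widehat V\|\leq C_V)\geq3/4$ for all $\beta$ and all errors satisfying assumption 2. Then, with the supremum over the same $\beta$ and errors,
\[
\sup\D\geq c\min\left(1,\ \sqrt p\,(p/n)^\alpha+\sqrt p\,(p/n)^{q/2-1}L^{-q/2}\right).
\]
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} show that the minimax error over balanced designs is $\min(1,\sqrt p\,(p/n)^\gamma)$ up to logarithms. For $p=\lfloor n^a\rfloor$, the reduction is therefore possible if $a<a^*$ and impossible if $a>a^*$, with $a^*$ as in \eqref{critical}.

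\begin{remark}
The dependence term does not come from exotic events. Its proof uses only the event that the Wald statistic $\widehat\theta^T\widehat V^{-1}\widehat\theta$ exceeds $p$, and only normal errors. It shows that weak dependence can exactly imitate random coefficients with $|\theta|^2\approx p(p/n)^\alpha$. In a Gaussian model the $\chi^2$ test would detect these once $p(p/n)^\alpha\gg\sqrt p$.
\end{remark}

\section{Bootstrap inference and hypothesis testing}
\label{boot}
We return to the problem of \cite{ZP}. Let $M$ be a $p_1\times p$ matrix with nonzero rows $m_i^T$, where $p_1$ is now unrestricted.

\begin{algorithm}[Confidence region and test]
\label{alg2}
\textbf{Input:} $X$, $y$, $M$ and a level $a\in(0,1)$.

1. Run algorithm \ref{alg}. Put $\widehat\beta=(X^TX)^{-1/2}\widehat\theta$, $\widehat\Gamma=(X^TX)^{-1/2}\widehat V(X^TX)^{-1/2}$ and $\widehat\tau_i^2=m_i^T\widehat\Gamma m_i$.

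2. Let $c^*$ be the $1-a$ quantile of $\max_i|m_i^T\widehat\Gamma^{1/2}Z|/\widehat\tau_i$ given $\widehat\Gamma$. It can be found by simulation.

3. Return the intervals $m_i^T\widehat\beta\pm c^*\widehat\tau_i$, $i=1,...,p_1$. Reject a hypothesized value of $M\beta$ if it lies outside their product.
\end{algorithm}

\begin{theorem}
\label{thm3}
Suppose assumptions 1 and 2. Then the following hold for every $\beta\in\R^p$.

1. For every $M$, the simultaneous coverage probability of algorithm \ref{alg2} is within $\Delta_n$ of $1-a$.

2. Suppose also $\Omega\succeq c_\Sigma I$ for a constant $c_\Sigma>0$. With probability at least $1-\Delta_n$, the lengths of the intervals are $1+O(L^{-1/3})$ times those obtained with $\Omega$ in place of $\widehat V$, uniformly in $M$.

3. Put $\widehat\sigma^2=\|\widehat V\|$ and $y^*=P\widehat\theta+(\widehat\sigma^2I_n-P\widehat VP^T)^{1/2}Z$. Then $(y^*,\widehat\sigma)$ is within $\Delta_n$ of $(X\beta+\widehat\sigma Z,\widehat\sigma)$ in total variation.
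\end{theorem}

\begin{remark}
Suppose a method has error probability, or false discovery rate, at most $a$ in the model $N(\theta,V)$ for every known $V$. Applied to $(\widehat\theta,\widehat V)$, it has the same guarantee with $a+\Delta_n$. Methods designed for i.i.d.\ normal errors can be applied to $y^*$. This covers the unconditional coverage of the selective intervals in \cite{Lee}, and the knockoff filter in \cite{BC}.

The ridge estimator of \cite{ZP} depends on $y$ only through $P^Ty$. If it is computed from $\widehat\theta$ instead, its whole law, including the selected model, is within $\Delta_n$ of its law in the Gaussian model. This holds even when coefficients lie at the threshold.
\end{remark}

\section{Conclusion}
\label{concl}
A linear model with unknown, dependent and non-stationary errors can be reduced to a Gaussian linear model up to the dimension \eqref{critical}, with the asymptotic covariance of least squares. Beyond that dimension no reduction works for all balanced designs.

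The result is theoretical. The powers of $\log n$ are far too large for practical sample sizes, and we have not optimized them. The lower bound concerns the least favorable design, so particular designs may allow a larger $p$. It also leaves room for inference on a few linear combinations when $p$ is proportional to $n$, which \cite{ZP} obtains under sparsity.

\appendix
\section{Some useful results}
In appendices A and B, the constants $C,c>0$ depend only on $\alpha,q,A$, and $x\lesssim x'$ means $x\leq CL^Cx'$. We assume that $n$ is large and $h\leq L^{-30}$. Otherwise \eqref{bound} is trivial for large $C$, because $nh\geq1$. In particular $m\geq k$, $m^{-\alpha}\leq\kappa$ and $m^{-\alpha}\lesssim h^\gamma$.

A quantity is \textit{negligible} if it is $O(e^{-cL^2})$. It remains negligible after multiplication by a fixed power of $n$, and it is of smaller order than every fixed power of $h$. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

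We use the matrix Freedman inequality \cite{Tropp}. Let $D_j$ be symmetric $p\times p$ martingale differences with $\|D_j\|\leq\eta$ and $\|\sum_j\E(D_j^2|\text{past})\|\leq\sigma^2$. Then
\begin{equation}
\Prob\Big(\Big\|\sum_jD_j\Big\|\geq x\Big)\leq2p\exp\Big(-\frac{x^2}{2\sigma^2+2\eta x/3}\Big).
\label{freed}
\end{equation}
The same bound holds for $\R^p$-valued differences with $\sum_j\E(|D_j|^2|\text{past})\leq\sigma^2$. In particular, let $Y_j\succeq0$ be adapted, with $\|Y_j\|\leq\eta\leq L^{-2}$ and $\sum_j\E(Y_j|\text{past})\preceq CI$. Then
\begin{equation}
\Big\|\sum_j\left(Y_j-\E(Y_j|\text{past})\right)\Big\|\leq L\sqrt\eta\quad\text{w.o.p.}
\label{conc}
\end{equation}

Write $\E_aY=\E(Y|e_s,s\geq a)$. For fixed $a$, the sequence $(\E_a\epsilon_i)_i$ satisfies assumption 2 by Jensen's inequality. The first lemma is standard; compare appendix A of \cite{ZP}.

\begin{lemma}
\label{mom}
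Let $c_i$ be fixed vectors. Put $Y=\sum_ic_i\epsilon_i$, $|c|^2=\sum_i|c_i|^2$ and $b_s=\sum_{i\geq s}|c_i|\delta_{i-s}$.

1. We have $\sum_sb_s^2\leq A^2|c|^2$. For every $F\subset\mathbf Z$,
\[
\|Y-\E(Y|e_s,s\notin F)\|_q\leq C\Big(\sum_{s\in F}b_s^2\Big)^{1/2}.
\]
In particular $\|Y\|_q\leq C|c|$ and $\|\Omega\|\leq C$.

2. If $r\geq0$ and $a_i\leq i-r$ for all $i$, then $\|\sum_ic_i(\epsilon_i-\E_{a_i}\epsilon_i)\|_q\leq C(r+1)^{-\alpha}|c|$.

3. $\sum_{j\geq r}\max_i|\E\epsilon_i\epsilon_{i+j}|\leq A^2(r+1)^{-\alpha}$.
\end{lemma}
\begin{proof}
Martingale differences in a Euclidean space satisfy $\|\sum D_s\|_q^2\leq C\sum\|D_s\|_q^2$, with $C$ free of the dimension \cite{Burk}. The bound on $\sum b_s^2$ is Young's inequality. For part 1, reveal the $e_s$, $s\in F$, one at a time. The difference belonging to $e_s$ has norm at most $b_s$.

For part 2, put $\mathcal P_s=\E_s-\E_{s+1}$. Then $\|\mathcal P_s\epsilon_i\|_q\leq\delta_{i-s}$, and the sum equals $\sum_s\mathcal P_s\sum_{i:a_i>s}c_i\epsilon_i$. Only lags $i-s>r$ occur, so Young's inequality gives the claim. Part 3 follows from $\E\epsilon_i\epsilon_{i+j}=\sum_s\E(\mathcal P_s\epsilon_i)(\mathcal P_s\epsilon_{i+j})$.
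\end{proof}

Fix a measurable $\Phi:\R^p\to[0,1]$. Define $f(x,V)=\E\Phi(x+V^{1/2}Z)$ if $V\succeq0$, and $f(x,V)=0$ otherwise. If $V\succeq\kappa I$, the gradient in $x$ satisfies $|\nabla f|\leq\kappa^{-1/2}$.

\begin{lemma}
\label{step}
Formula \eqref{mult} defines a probability density, and $\E T=b$. We have $T\leq L^4$ w.o.p. If $V\succeq\kappa I$ and $|a|\leq2\tau$, then
\[
\E f(x+Ja,V-Taa^T)-f(x,V)-a^T\nabla f(x,V)
\]
is negligible, uniformly in $\Phi,x,V,a$.
\end{lemma}
\begin{proof}
Let $\phi_t$ be the $N(0,t)$ density. The first passage time of Brownian motion to the level $b$ has density $\psi_b(t)=(b/t)\phi_t(b)$. The density in \eqref{mult} is $b/t$ times the inverse Gaussian density $\psi_b(t)e^{\kappa b-\kappa^2t/2}$. Under the latter, $1/t$ has mean $\kappa/b+1/b^2$. So the total mass is $\kappa+1/b=1$, and $\E T=b$.

Put $t_0=L^4$. For $w\geq0$ and any level $b>0$, the strong Markov property gives $\int_0^{t_0}\psi_b(t)\phi_{t_0-t}(w)dt=\phi_{t_0}(b+w)$. Differentiate this in $b$ and use $(b/t)\psi_b=\psi_b/b-\partial_b\psi_b$. We get
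\begin{equation}
\int_0^{t_0}\frac bt\psi_b(t)\phi_{t_0-t}(w)dt=\left(\frac1b+\frac{b+w}{t_0}\right)\phi_{t_0}(b+w).
\label{pass}
\end{equation}
Define $\rho(s)=\E\,\phi_{t_0-T}(s-J)\mathbf 1_{T<t_0}$. For $s\geq s_0=b-\kappa t_0$, put $w=s-s_0$. Then
\[
\phi_{t_0-t}(s-b+\kappa t)=\phi_{t_0-t}(w)e^{\kappa w-\kappa^2(t_0-t)/2}.
\]
Since $b+w=s+\kappa t_0$ and $1/b+\kappa=1$, \eqref{pass} gives the exact identity
\[
\rho(s)=(1+s/t_0)\phi_{t_0}(s)\qquad\text{for }s\geq s_0.
\]
The right side integrates to $1$ over $\R$. Hence
\[
\Prob(T\geq t_0)+\int_{s<s_0}\rho(s)ds=\int_{s<s_0}(1+s/t_0)\phi_{t_0}(s)ds.
\]
As $s_0/\sqrt{t_0}\leq-L/2$, both $\Prob(T\geq t_0)$ and $\int|\rho(s)-(1+s/t_0)\phi_{t_0}(s)|ds$ are negligible.

Finally, $V-t_0aa^T$ is positive definite. Put $g(s)=f(x+sa,V-t_0aa^T)$. Then $\int g\rho=\E f(x+Ja,V-Taa^T)\mathbf 1_{T<t_0}$, while $\int g\phi_{t_0}=f(x,V)$ and $\int g(s)(s/t_0)\phi_{t_0}(s)ds=a^T\nabla f(x,V)$.
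\end{proof}

\section{Proof of theorem \ref{thm1}}
The next lemma controls the bias caused by $\Pi$. A direct use of H\"older's inequality would lose a power of $h$ here. The dyadic decomposition is of the type used in \cite{WW}.

\begin{lemma}
\label{tail}
Let $B$ be an interval with $|B|\leq\ell=2mL^3$, and let $\mathcal A=\{|\sum_{i\in B}u_i\epsilon_i|>\tau/2\}$. For real $c_i$ and $Y=\sum_ic_i\epsilon_i$,
\[
\Prob(\mathcal A)\lesssim h^{\max(\gamma,2)}\qquad\text{and}\qquad\E|Y|\mathbf 1_{\mathcal A}\lesssim h^\gamma|c|.
\]
\end{lemma}
\begin{proof}
Let $r$ run over $1,2,4,...,r_*$, where $\ell\leq r_*<2\ell$. Note that $r_*h\leq4L^{-22}$. Put $\epsilon_i^{[r]}=\E_{i-r+1}\epsilon_i$ for $r<r_*$, and put $\epsilon_i^{[r_*]}=\epsilon_i$ and $\epsilon_i^{[1/2]}=0$. For each $r$, cut $B$ into consecutive intervals $Q$ of length $r$, the last one possibly shorter. There are at most $1/(rh)$ of them. Define
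\[
x_{r,Q}=\sum_{i\in Q}u_i\left(\epsilon_i^{[r]}-\epsilon_i^{[r/2]}\right),\qquad\mathcal A_{r,Q}=\{|x_{r,Q}|>L^{-9}\}.
\]
The $x_{r,Q}$ sum to $\sum_{i\in B}u_i\epsilon_i$. Lemma \ref{mom} gives $\|x_{r,Q}\|_q\leq C\sqrt{|Q|h}\,r^{-\alpha}$, so
\[
\Prob(\mathcal A_{r,Q})\lesssim\pi_r,\qquad\text{where }\pi_r=(rh)^{q/2}r^{-\alpha q}.
\]

For $r<r_*$, the vector $x_{r,Q}$ depends only on the $e_s$ with $s\in F_Q$, where $F_Q$ consists of $Q$ and the preceding $r-1$ indices. So the terms from alternate intervals are independent. The truncated terms $x_{r,Q}\mathbf 1_{\mathcal A_{r,Q}^c}$ are bounded by $L^{-9}$. Also $\sum_Q\E|x_{r,Q}|^2\leq C\ell h\leq L^{-18}$, so the norms of the means of the truncated terms sum to at most $L^{-9}$. By \eqref{freed}, the truncated terms sum to a vector of norm at most $CL^{-7}$ w.o.p. There are $O(L)$ values of $r$, and $CL^{-6}<\tau/2$. Hence $\mathcal A\subset\bigcup_{r,Q}\mathcal A_{r,Q}$ up to an event of negligible probability.

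Now $\pi_r/(rh)=(rh)^{q/2-1}r^{-\alpha q}\leq h^{\max(\gamma,2)}$, because $q/2-1$ and $\alpha q$ are both at least $\max(\gamma,2)$. This proves the first claim.

For the second claim, put $F_Q=\mathbf Z$ when $r=r_*$. The variable $\E(Y|e_s,s\notin F_Q)$ is independent of $\mathcal A_{r,Q}$. Apply H\"older's inequality and lemma \ref{mom} only to the rest of $Y$:
\[
\E|Y|\mathbf 1_{\mathcal A_{r,Q}}\lesssim|c|\pi_r+\Big(\sum_{s\in F_Q}b_s^2\Big)^{1/2}\pi_r^{1-1/q}.
\]
For fixed $r$, each $s$ lies in at most two sets $F_Q$. By the Cauchy--Schwarz inequality, the sum over $Q$ is
\[
\lesssim|c|\left((rh)^{-1}\pi_r+(rh)^{-1/2}\pi_r^{1-1/q}\right)\leq2|c|(rh)^{q/2-1}r^{-\alpha}\leq2|c|h^\gamma.
\]
Sum over $r$. The exceptional event contributes a negligible multiple of $\|Y\|_2$.
\end{proof}

The next two lemmas concern steps 4 and 5 with independent inputs. In both, the blocks are fixed and satisfy
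\begin{equation}
N\leq n,\qquad\|G_B\|\leq L^{-6},\qquad(1-4\kappa)I\preceq\sum_BG_B\preceq I.
\label{blocks}
\end{equation}
This forces $N\geq L^5$. Put $N_0=\lfloor(1-\kappa)N\rfloor$.

\begin{lemma}
\label{order}
Let $Y_B\succeq0$ be independent of each other and of the order, with $\|Y_B\|\leq L^{-6}$ and $S=\sum_B\E Y_B\preceq CI$. Then w.o.p.
\[
\max_{t\leq N_0}\|W_t-I\|\leq C\kappa\qquad\text{and}\qquad\sum_{t\leq N_0}W_tY_{B_t}W_t\preceq S+C\kappa I.
\]
\end{lemma}
\begin{proof}
For $t\leq N_0$, the set $R_t$ is a uniform subset of size $r=N-t+1\geq\kappa N$. Its law arises by including each block independently with probability $r/N$, and then conditioning on the size being $r$. That event has probability at least $1/(N+1)$. So \eqref{conc} gives, w.o.p.,
\[
\Big\|\sum_{B\in R_t}G_B-\frac rN\sum_BG_B\Big\|\leq\kappa^2,\qquad\Big\|\sum_{B\in R_t}\E Y_B-\frac rNS\Big\|\leq\kappa^2.
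\]
This event is determined by $B_1,...,B_{t-1}$. On it, $\|W_t-I\|\leq C\kappa$, and the conditional mean of $W_tY_{B_t}W_t$ is $\preceq(S+C\kappa I)/N$. Multiply the $t$th term by the indicator of this event and apply \eqref{conc} again.
\end{proof}

\begin{lemma}
\label{core}
Fix $z$ and $V$ with $\|V\|\leq C$, and put $d=z-\theta$. Let $r_B$ be independent vectors with $|r_B|\leq\tau$. Suppose that
\[
\sum_B\E r_Br_B^T\preceq V-\tfrac12\kappa^{1/3}I,\qquad\sup_{|v|=1}\sum_B|v^T(\E r_B+G_Bd)|\leq\eta_*.
\]
Run steps 4 and 5 with these $r_B$ and with $\widehat V=V$. Put $V_t=V-\sum_{i\leq t}T_ia_ia_i^T$.

1. W.o.p.\ we have $K<N_0$ and $V_K\succeq\kappa I$; we have $\|W_t\|\leq2$ and $T_t\leq L^4$ for all $t\leq N_0$; and
\begin{equation}
\sum_{t\leq K}W_t\left(G_{B_t}+r_{B_t}r_{B_t}^T\right)W_t\preceq CI.
\label{gram}
\end{equation}

2. The total variation distance between the law of \eqref{est} and $N(\theta,V)$ is at most $2L^{3/2}\eta_*$ plus a negligible term.
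\end{lemma}
\begin{proof}
The bound on $K$ is a Poisson tail bound, since $\kappa^2N\geq L^3$. Attach the multipliers to the blocks, which does not change the law. Apply lemma \ref{order} to $Y_B=G_B$, to $Y_B=r_Br_B^T$, and to $Y_B=T_B\mathbf 1_{T_B\leq L^4}r_Br_B^T$. Since $\E T=1+O(\kappa)$, the last choice gives $V_K\succeq(\kappa^{1/3}/2-C\kappa)I$ w.o.p. This proves part 1.

For part 2, let $K(s)$, $0\leq s\leq1$, be a Poisson process of rate $\lambda$ with $K(1)=K$. At its $t$th jump reveal $B_t$, $r_{B_t}$ and $T_t$. Call the state after $t$ jumps \textit{good} if $t<N_0$, $\|W_{t+1}\|\leq2$ and $V_t\succeq\kappa I$. This is determined by what has been revealed. Let $\sigma$ be the first time at which the state is not good, or $1$ if there is none. Define
\[
\mathcal M(s)=f\Big(z+\sum_{t\leq K(s)}J_ta_t-(1-s)d,\ V_{K(s)}\Big),\qquad s\leq\sigma.
\]
Then $\mathcal M(0)=f(\theta,V)$. By part 1, $\E\mathcal M(\sigma)-\E\Phi(\widehat\theta)$ is negligible.

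Between jumps, $\mathcal M$ has derivative $d^T\nabla f$. In a good state with remaining set $R$, the next block is uniform on $R$, and its vector $r_B$ has its unconditional law. So the next increment $a$ has $|a|\leq2\tau$ and
\[
\lambda\E(a|\text{past})=-d+\Big(\sum_{B\in R}G_B\Big)^{-1}\sum_{B\in R}(\E r_B+G_Bd).
\]
The inverse has norm at most $2\lambda/|R|\leq2/\kappa$, so the last term has norm at most $2\eta_*/\kappa$. By lemma \ref{step}, the expected jump of $\mathcal M$ is $\E(a|\text{past})^T\nabla f$ plus a negligible term.

Jumps occur at rate $\lambda\leq n$. So the terms containing $d$ cancel, and the drift of $\mathcal M$ before $\sigma$ is at most $2\eta_*\kappa^{-3/2}$ plus a negligible term in absolute value. By Dynkin's formula, the same bound holds for $|\E\mathcal M(\sigma)-\mathcal M(0)|$. Take the supremum over $\Phi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
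Put $\Delta=\sqrt{nh}\,h^\gamma$. We first analyze an ideal run of the algorithm with independent pieces, and then compare it with the real run.

\textit{Step 1: the splitting.} The events that cell $j$ is held out have probability $\kappa(1-\kappa)$, and are independent for $j$ of equal parity. Each cell has $\|G_{\text{cell}}\|\leq2mh\leq2L^{-25}$. Apply \eqref{conc} to each parity class. W.o.p.,
\begin{equation}
G_{H_l}\succeq cL^{-3}I\text{ for all }l,\qquad\nu\sum_jG_{S_j}\preceq2I,\qquad\sum_BG_B\succeq(1-4\kappa)I.
\label{split}
\end{equation}
Indeed, the first two matrices have means $\kappa(1-\kappa)I/k$ and $I$. For the third, $I-\sum_BG_B$ is dominated by the sum, over held-out cells, of the Gram matrices of the cell and its two neighbors. That sum has mean $\preceq3\kappa I$.

W.o.p.\ every run of $L^3$ cells contains a held-out cell, so every block has $|B|\leq\ell$. Thus \eqref{blocks} holds. Also $N\leq n/(2m)+2\lesssim nh$.

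\textit{Step 2: the ideal run.} For a block starting at $a$, put $\bar\epsilon_i=\E_{a-m}\epsilon_i$ on that block. For a held-out cell starting at $a$, use the same formula for $a\leq i<a+3m$; this range includes its window. Any two of these blocks and cells are separated by at least $2m$ indices. So their $\bar\epsilon_i$ depend on disjoint sets of innovations.

The ideal run is algorithm \ref{alg} with $\bar\epsilon$ in place of $\epsilon$. Its quantities carry a bar, and $d=\bar z-\theta$.

\textit{Step 3: the pilot.} Given the splitting, the $\bar z_l$ are independent with mean $\theta$. By lemma \ref{mom} and \eqref{split}, $u_i^T\bar z_l$ has variance at most $Cu_i^TG_{H_l}^{-1}u_i+h\leq ChL^3$. By the inequalities of Chebyshev and Hoeffding, w.o.p.\ every median is within $C\sqrt{hL^3}$ of $u_i^T\theta$. Since $\bar z$ is a minimizer,
\begin{equation}
\max_i|u_i^Td|\leq C\sqrt{hL^3}\quad\text{w.o.p.}
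\label{pilot}
\end{equation}
Hence $d^TG_Sd\leq C\ell hL^3\leq\kappa^2$ and $|G_Sd|\leq C\ell hL^{3/2}\leq\tau/2$ for every block or window $S$.

\textit{Step 4: the covariance.} Let $v$ be a unit vector. Put
\[
s_j^\circ=\sum_{i\in S_j}u_i[\bar\epsilon_i+\kappa\xi_i]_k,\qquad V^\circ=\nu\sum_{j\text{ held out}}s_j^\circ s_j^{\circ T}.
\]
By the Cauchy--Schwarz inequality, $|v^T(\bar s_j-s_j^\circ)|^2\leq(v^TG_{S_j}v)(d^TG_{S_j}d)$. By \eqref{split} and step 3, the square roots of $v^T\bar Vv-\kappa^{1/3}$ and $v^TV^\circ v$ therefore differ by at most $C\kappa$.

Now average over the splitting as well. Then $\E V^\circ=k^{-1}\sum_S\E s^\circ s^{\circ T}$, where $S$ runs over all possible windows, and $k^{-1}\sum_SG_S=I$. In $v^Ts^\circ$, first remove the truncation, then remove $\kappa\xi_i$, and then replace $\bar\epsilon_i$ by $\epsilon_i$. In $\|\cdot\|_2$, these changes are at most $(v^TG_Sv)^{1/2}$ times $Ck^{-3/2}$, $\kappa$ and $Cm^{-\alpha}$, respectively. The first bound uses $(x-[x]_k)^2\leq x^6/k^4$. Therefore $\|\E V^\circ-\Omega_k\|\leq C\kappa$, where
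\[
\Omega_k=\sum_{i,j}\left(1-|i-j|/k\right)_+(\E\epsilon_i\epsilon_j)u_iu_j^T.
\]
By part 3 of lemma \ref{mom}, $\|\Omega_k-\Omega\|\leq(C/k)\sum_{r\leq k}r^{-1/2}\leq C\kappa$.

Regard $V^\circ$ as a sum over all cells, with zero terms for cells that are not held out. These terms are independent within each parity class, and have norm at most $\nu k^4h\leq L^{-6}$. So \eqref{conc} applies to $V^\circ$, and we obtain
\begin{equation}
\|\bar V-\kappa^{1/3}I-\Omega\|\leq C\kappa\quad\text{w.o.p.}
\label{cov}
\end{equation}

\textit{Step 5: the ideal run is nearly Gaussian.} Condition on the splitting and on $(\bar z,\bar V)$, and assume the events above. Put $x_B=\sum_{i\in B}u_i\epsilon_i$ and $\bar x_B=\sum_{i\in B}u_i\bar\epsilon_i$. By step 2, the $\bar x_B$ are still independent, with unchanged laws. We check lemma \ref{core} for $\bar r_B=\Pi(\bar x_B-G_Bd)$.

Since $\Pi$ multiplies by a number in $[0,1]$, and $(v^TG_Bd)^2\leq\kappa^2v^TG_Bv$,
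\[
\sum_B\E(v^T\bar r_B)^2\leq\Big\|v^T\sum_B\bar x_B\Big\|_2^2+\kappa^2\leq v^T\Omega v+C\sqrt\kappa.
\]
The last step uses $\|v^T(\sum_B\bar x_B-P^T\epsilon)\|_2\leq Cm^{-\alpha}+C\sqrt\kappa$, which follows from lemma \ref{mom} and \eqref{split}. Together with \eqref{cov}, this gives the first condition of lemma \ref{core}.

The map $\Pi$ changes its argument only if $|\bar x_B|>\tau/2$. So lemma \ref{tail} gives
\[
|v^T(\E\bar r_B+G_Bd)|\leq\E\left(|v^T\bar x_B|+|v^TG_Bd|\right)\mathbf 1_{|\bar x_B|>\tau/2}\lesssim h^\gamma(v^TG_Bv)^{1/2}.
\]
Summing over $B$ gives $\eta_*\lesssim\sqrt Nh^\gamma\lesssim\Delta$. By lemma \ref{core}, the ideal run has error $\bar\D\lesssim\Delta$.

\textit{Step 6: comparison of the two runs.} Use the same innovations, splitting, windows, order, $K$ and multipliers in both runs. Given these, the vector $\Xi=((z_l)_l,(y_i^\circ)_i)$ is normal with independent coordinates, each of variance $1$ or $\kappa^2$. So is $\bar\Xi$, and only the means differ.

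The windows contain at most $k(n/(2m)+2)\lesssim nh$ indices. On \eqref{split}, part 2 of lemma \ref{mom} shows that the expected squared distance between the means is $\lesssim(p+nh)m^{-2\alpha}\lesssim\Delta^2$. So the added noises can be coupled such that $\Prob(\Xi\neq\bar\Xi)\lesssim\Delta$. If $\Xi=\bar\Xi$, then $z=\bar z$ and $\widehat V=\bar V$. With \eqref{cov}, this proves the bound on $\Prob(\|\widehat V-\Omega\|>2L^{-1/3})$.

Restrict to the event that $\Xi=\bar\Xi$ and that the ideal run satisfies all the w.o.p.\ statements above, including part 1 of lemma \ref{core}. Then $|J_t|\leq2L^3$. Given everything except the final $Z$, the outputs have laws $N(\mu,V_K)$ and $N(\bar\mu,\bar V_K)$, with $\bar V_K\succeq\kappa I$. By Pinsker's inequality, their total variation distance is
\begin{equation}
\lesssim\min\left(1,\ |\mu-\bar\mu|+\|V_K-\bar V_K\|_F\right).
\label{pinsker}
\end{equation}
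This bound also holds if $V_K\not\succeq0$, because then $\|V_K-\bar V_K\|_F\geq\kappa$.

Put $U^2=\sum_B|x_B-\bar x_B|^2$. Lemma \ref{mom} gives $\E U^2\leq Cpm^{-2\alpha}\lesssim\Delta^2$. Let $\mathbf A$ and $\bar{\mathbf A}$ have columns $\sqrt{T_t}a_t$ and $\sqrt{T_t}\bar a_t$, $t\leq K$. Then $\|\bar{\mathbf A}\|^2\leq\|\bar V\|\leq C$. Since $\Pi$ is $1$-Lipschitz, $\|\mathbf A-\bar{\mathbf A}\|_F\lesssim U$. Hence
\[
\|V_K-\bar V_K\|_F=\|\mathbf A\mathbf A^T-\bar{\mathbf A}\bar{\mathbf A}^T\|_F\lesssim U+U^2.
\]

It remains to bound $\mu-\bar\mu=\sum_{t\leq K}J_tW_t(r_{B_t}-\bar r_{B_t})$. Write $r_B=w_B(x_B-G_Bd)$, where $w_B=\tau/\max(\tau,|x_B-G_Bd|)$, and define $\bar w_B$ in the same way. Then
\[
r_B-\bar r_B=(x_B-\bar x_B)-(1-w_B)(x_B-\bar x_B)+(w_B/\bar w_B-1)\bar r_B.
\]
We bound the contributions of these three terms to $\mu-\bar\mu$.

The first contribution is a linear form in $\epsilon-\bar\epsilon$, with coefficients independent of the innovations. On the event that all $\|W_t\|\leq2$ and $|J_t|\leq2L^3$, lemma \ref{mom} bounds its expected norm by $CL^3\sqrt p\,m^{-\alpha}\lesssim\Delta$.

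For the third, $|w_B/\bar w_B-1|\leq|x_B-\bar x_B|/\tau$. By \eqref{gram} and the Cauchy--Schwarz inequality, its norm is $\lesssim U$.

For the second, $1-w_B\leq\mathbf 1_{|x_B|>\tau/2}$. By \eqref{gram} again, its squared norm is
\[
\lesssim\sum_B\sum_{i\in B}(\epsilon_i-\bar\epsilon_i)^2\mathbf 1_{|x_B|>\tau/2}.
\]
This bound does not involve the pilot. Lemma \ref{tail} gives $\Prob(|x_B|>\tau/2)\lesssim h^2$, and lemma \ref{mom} gives $\|\epsilon_i-\bar\epsilon_i\|_4\leq Cm^{-\alpha}$. So its expectation is $\lesssim nm^{-2\alpha}h\lesssim\Delta^2$.

Thus \eqref{pinsker} has expectation $\lesssim\Delta$ on our event. The laws of $(\widehat\theta,\widehat V)$ and $(\bar\theta,\bar V)$ are therefore at distance $\lesssim\Delta$. The same follows for $(\theta+\widehat V^{1/2}Z,\widehat V)$ and $(\theta+\bar V^{1/2}Z,\bar V)$. Step 5 and the triangle inequality give $\D\lesssim\Delta$.
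\end{proof}

\section{Proofs of theorem \ref{thm2} and theorem \ref{thm3}}
\begin{proof}[Proof of theorem \ref{thm2}]
In this proof, $N=\lfloor n/p\rfloor$ is the group size and $\D^*=\sup\D$. The parameter $\theta_g$ is $\sqrt N$ times the mean of group $g$. We prove the two terms of the bound separately. In both constructions, $\|\epsilon_i\|_q\leq\sum_j\delta_j$.

\textit{Dependence.} Put $\vartheta=N^{-\alpha}$. Let $y$ be standard normal noise plus independent $N(0,\vartheta/N)$ group effects. This law has two descriptions. In the first, the errors are i.i.d.\ $N(0,1)$ and $\theta\sim N(0,\vartheta I)$. In the second, $\theta=0$ and $\epsilon=y$.

The second description satisfies assumption 2. Within a group, let $v_i\leq\vartheta/N$ be the conditional variance of the effect given the observations before $i$. In terms of the standardized prediction errors $e_i$, which are i.i.d.\ $N(0,1)$,
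\[
y_i=\sqrt{1+v_i}\,e_i+\sum_{s<i,\ s\text{ in the group of }i}\frac{v_s}{\sqrt{1+v_s}}e_s.
\]
Hence $\delta_0\leq2\|e_1\|_q$, $\sum_{j\geq1}\delta_j\leq\sqrt2\|e_1\|_qN^{-\alpha}$, and $\delta_j=0$ for $j\geq N$. This gives assumption 2.

Let $F(x)$ be the probability that a $\chi^2_p$ variable with noncentrality $x$ exceeds $p$. It is increasing in $x$. Compute $\Prob(\widehat\theta^T\widehat V^{-1}\widehat\theta>p)$ under both descriptions. This gives
\[
2\D^*\geq\E F(\theta^T\widehat V^{-1}\theta)-F(0),
\]
where the expectation refers to the first description. There, $\Prob(|\theta|^2\geq\vartheta p/4)\geq1/2$ and $\Prob(\|\widehat V\|\leq C_V)\geq3/4$. So $8\D^*\geq F(\vartheta p/(4C_V))-F(0)$.

The noncentral variable is a $\chi^2_{p+2K}$ with $K\sim\text{Poisson}(x/2)$. By Stirling's formula, for $p\leq r\leq p+2\sqrt p$,
\[
\Prob(\chi^2_{r+2}>p)-\Prob(\chi^2_r>p)=\frac{(p/2)^{r/2}e^{-p/2}}{\Gamma(r/2+1)}\geq\frac c{\sqrt p}.
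\]
Hence $F(x)-F(0)\geq cp^{-1/2}\E\min(K,\lfloor\sqrt p\rfloor)\geq c\min(1,x/\sqrt p)$. We conclude that $\D^*\geq c\min(1,\sqrt pN^{-\alpha})$.

\textit{Tails.} Put
\[
c_1=\tfrac34\Prob\left(0\leq N(0,1)\leq C_V^{-1/2}\right),\qquad Q=1+\sqrt{2C_V(q+1)L}.
\]
Let $H$ be the smallest number with $H\geq2Q\sqrt N/c_1$ and $\sqrt{pN}H^{1-q}\leq1$. Put $\mu=\sqrt NH^{1-q}$. Then
\begin{equation}
1\geq\sqrt p\,\mu\geq c\min\left(1,\sqrt pN^{1-q/2}L^{-q/2}\right).
\label{mu}
\end{equation}
For $s\in\{-1,1\}^p$, let $y_i=\xi_i+s_gH\omega_i$ in group $g$, and let $y_i=\xi_i$ outside the groups. Here $\xi_i\sim N(0,1)$ and $\omega_i\sim\text{Bernoulli}(H^{-q})$ are all independent. Then $\theta=\mu s$. The errors are independent with $\delta_0\leq\sqrt2\|\xi_1\|_q+2\leq A$, so assumption 2 holds. Consider
\[
\Psi_s=\mathbf 1_{\|\widehat V\|\leq C_V}\Big[p^{-1/2}\sum_gs_g[\widehat\theta_g]_Q\Big]_1.
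\]

First replace $\widehat\theta$ by $\theta+\widehat V^{1/2}Z$, and condition on a $\widehat V$ with $\|\widehat V\|\leq C_V$. The truncation at $Q$ acts with probability at most $2n^{-q}$. Without it, the inner sum is $N(\sqrt p\mu,\sigma^2)$ with $\sigma^2\leq C_V$. The function $x\mapsto\E[N(x,\sigma^2)]_1$ vanishes at $0$ and has derivative at least $4c_1/3$ on $[0,1]$. Returning to the real $\widehat\theta$, we get for every $s$
\[
\E\Psi_s\geq c_1\sqrt p\mu-4n^{-q}-2\D^*.
\]

Next let $s$ be uniform, and let $O$ be the set of groups in which some $\omega_i=1$. Condition on $\xi$, $\omega$, $(s_g)_{g\in O}$ and the randomization of the procedure. This fixes the output, while the signs $s_g$, $g\notin O$, are still independent and symmetric. Since $[\cdot]_1$ is odd and $1$-Lipschitz,
\[
\E\Psi_s\leq Qp^{-1/2}\E|O|\leq Q\sqrt pNH^{-q}=\sqrt p\mu\,Q\sqrt N/H\leq c_1\sqrt p\mu/2.
\]
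So $2\D^*\geq c_1\sqrt p\mu/2-4n^{-q}$. For large $n$, \eqref{mu} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
Suppose $\widehat\theta$ is replaced by $\theta+\widehat V^{1/2}Z$. Given $\widehat V$, the coverage is then exactly $1-a$, and $y^*$ is exactly $N(X\beta,\widehat\sigma^2I_n)$. So parts 1 and 3 follow from \eqref{defD} and theorem \ref{thm1}.

For part 2, the event $\|\widehat V-\Omega\|\leq2L^{-1/3}$ implies $(1-\eta)\Omega\preceq\widehat V\preceq(1+\eta)\Omega$, with $\eta=2L^{-1/3}/c_\Sigma$. So every $\widehat\tau_i$ is within a factor $1+O(\eta)$ of its value under $\Omega$. By Anderson's inequality, enlarging the covariance of a centered normal vector cannot increase the probability of a symmetric convex set. Hence the same is true of $c^*$.
\end{proof}

\end{document}
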